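# A short proof of Ito's formula for the basepoint-freeness threshold of an abelian surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito computed the basepoint-freeness threshold of a very general $(1,d)$-polarized abelian surface in terms of Pell's equation, together with the thresholds of nearby polarizations. We give a short proof of his theorem from textbook facts, under a weaker hypothesis. It uses no Bridgeland stability, Fourier–Mukai transforms or moduli spaces. The main step is a count of self-extensions of the kernel and cokernel of one map of vector bundles.

## 1. Introduction

Let $X$ be a complex abelian surface with origin $o$, and let $n=c_1(N)$ be a polarization. For a coherent sheaf $G$ and a rational number $t=a/b$ with $b>0$, put
$$G\langle t\rangle=[b]^*G\otimes N^{ab}\otimes P ,$$
where $[b]$ is multiplication by $b$ and $P\in\operatorname{Pic}^0(X)$ is general. The number $b^{-4}h^i(G\langle t\rangle)$ does not depend on how $t$ is written as a fraction. The *basepoint-freeness threshold* of Jiang and Pareschi [JP] is
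$$\beta(X,n)=\inf\{t\in\mathbb Q : H^1(\mathcal I_o\langle t\rangle)=0\}.$$

Fix a polarization $l$ of type $(1,d)$, with $d$ not a perfect square. Let $(x_0,y_0)$ be the minimal positive solution of $x^2-4dy^2=1$. For $c\in \operatorname{NS}(X)$ put
$$\Delta(c)=(l\cdot c)^2-(l^2)(c^2).$$

**Theorem.** *Assume that*
$$\Delta(c)\ge d\quad\text{for all } c\in \operatorname{NS}(X)\setminus\mathbb Z l. \tag{H}$$
*This holds in particular if $2d$ divides $l\cdot D$ for every divisor $D$. Then every polarization $n$ with $x_0^2(n^2)\ge 2y_0^2(l\cdot n)^2$ satisfies*
$$\beta(X,n)=\frac{2y_0}{x_0-1}\cdot\frac{(l\cdot n)-\sqrt{(l\cdot n)^2-(l^2)(n^2)}}{(n^2)} .$$
*In particular, $\beta(X,l)=2y_0/(x_0-1)$.*

To see that the divisibility condition implies (H), note that it gives $4d\mid\Delta(c)$, because $c^2$ is even. Moreover $\Delta(c)>0$ for $c\notin\mathbb Zl$, by the Hodge index theorem and the primitivity of $l$.

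### Previous work

Under the divisibility condition, the Theorem is the main result of Ito [I, Theorem 1.3]. His proof has four parts.

1. The bound $\beta(X,l)\le 2y_0/(x_0-1)$ is due to Rojas [R]. It rests on the description of cohomological rank functions through Bridgeland stability, due to Lahoz and Rojas [LR].
2. The opposite bound is deduced from a theorem of Alvarado and Pareschi [AP], using Mukai's theory of semihomogeneous bundles [M1].
3. The resulting equality identifies the wall along which $\mathcal I_o$ is destabilized. Further results of [LR] and [R] then give a resolution of $\mathcal I_o$ by two semihomogeneous bundles.
4. The value of $\beta(X,n)$ is read off from the resolution.

For $d\in\{2,3,5,6\}$, Ito also constructs the resolution directly, assuming that $X$ has no elliptic curve of degree less than $(x_0-1)/y_0$. He notes that this argument fails for $d=7$ [I, §4.3].

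In Picard number one, presentations of general stable sheaves by semihomogeneous sheaves were obtained earlier by Yanagida and Yoshioka [YY], using Fourier–Mukai transforms and moduli of complexes. The recent preprint [C] also discusses the threshold and Pell's equation, using stability and semihomogeneous test bundles. I have seen only excerpts of [C].

### What is new

We construct the resolution directly for every $d$. This replaces parts 1–3, and the theories behind them, by three short lemmas and one inequality. Both bounds on $\beta$ then follow from the resolution.

The argument needs only (H), which excludes just the finitely many discriminants $0<\Delta<d$. Section 6 gives an example to which neither of Ito's hypotheses applies.

Several ideas are borrowed, although we prove what we use.

- The map $f$ below is the transpose of the one in [I, §4.3], and Section 5 is a shortened form of part 4.
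- The construction in Lemma 1 goes back to Oda [O] and Mukai [M1].
- Lemma 2 and the second half of the proof of Lemma 3 are variants of arguments of Mukai [M1, M2].
- Bridgeland and Maciocia [BM] and Yoshioka [Y] used related dimension counts to control the cohomology sheaves of Fourier–Mukai transforms.

## 2. Standard facts

We use the basic theory of line bundles on abelian varieties [BL] and the following facts.

**Riemann–Roch and Serre duality.** Write $v(G)=(\operatorname{rk}G,c_1(G),\chi(G))$, which is the Chern character of $G$, and put $e(G)=\dim\operatorname{Ext}^1(G,G)$. For sheaves with $v(G)=(\rho,c,q)$ and $v(G')=(\rho',c',q')$,
$$\chi(G,G')=\rho q'+\rho'q-c\cdot c',\qquad e(G)=2\dim\operatorname{End}(G)-\chi(G,G). \tag{1}$$

**Cones.** Effective classes on an abelian surface are nef. Given a polarization $n$, a class $\delta\in\operatorname{NS}(X)_{\mathbb Q}$ is ample if and only if $\delta^2>0$ and $\delta\cdot n>0$. It is nef if and only if both numbers are nonnegative.

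**Trace and Atiyah class** [HL, §10.1]. Let $G$ be a coherent sheaf. The natural map $H^1(\mathcal O_X)\to\operatorname{Ext}^1(G,G)$, followed by the trace, is multiplication by $\operatorname{rk}G$. The suitably normalized Atiyah class $\operatorname{at}(G)\in\operatorname{Ext}^1(G,G\otimes\Omega^1_X)$ satisfies $\operatorname{ch}(G)=\operatorname{tr}\exp(\operatorname{at}(G))$.

**Split bundles.** For $\delta\in\operatorname{NS}(X)_{\mathbb Q}$, call a nonzero vector bundle $G$ *$\delta$-split* if there is an isogeny $\pi:Y\to X$ such that $\pi^*G$ is a direct sum of line bundles of class $\pi^*\delta$. One can then take $\pi=[k]$ for any sufficiently divisible $k$. So the property is preserved by translations, duals, tensor products and $[b]^*$, with $\delta$ changing as it does for line bundles.

A $\delta$-split bundle $G$ is slope-semistable, since its pull-back is. It has $\chi(G)=\operatorname{rk}(G)\,\delta^2/2$, and $H^i(G)$ is a direct summand of $H^i(\pi^*G)$. With Serre duality this gives
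$$\delta\text{ ample}\ \Longrightarrow\ H^1(G)=H^2(G)=0, \tag{2}$$
$$-\delta\text{ ample}\ \Longrightarrow\ H^2(G)\neq0\ \Longrightarrow\ -\delta\text{ nef}. \tag{3}$$

## 3. Three lemmas

The integer $x_0$ is odd. Put
$$r=\frac{x_0-1}{2},\qquad y=y_0,\qquad h=yl .$$
Pell's equation becomes $r(r+1)=dy^2$, so $h^2=2r(r+1)$. The minimality of $(x_0,y_0)$ says that, for integers $s$ and $k$,
$$0\le s<r\ \text{ and }\ s(s+1)=dk^2\quad\Longrightarrow\quad s=k=0. \tag{4}$$

**Lemma 1.** *There are an $\frac{h}{r+1}$-split bundle $A$ and an $\frac hr$-split bundle $B$ with*
$$v(A)=(r+1,h,r),\qquad v(B)=(r,h,r+1).$$
*They can be chosen so that $e(A)=e(B)=2$ and $\dim\operatorname{Hom}(A,B)=1$.*

*Proof.* Let $\{m,m'\}=\{r,r+1\}$. Write $X=V/\Lambda$ and view $h$ as an alternating form on $\Lambda$. Choose a symplectic basis $u_1,u_2,w_1,w_2$ with $h(u_1,w_1)=y$ and $h(u_2,w_2)=dy$.

Since $m$ divides $y\cdot dy$, we can write $m=m_1m_2$ with $m_1\mid y$ and $m_2\mid dy$. Then $h$ is divisible by $m$ on the sublattice $\langle m_2u_1,m_1u_2,w_1,w_2\rangle$, which has index $m$. This gives an isogeny $\pi:Y\to X$ of degree $m$ and an ample line bundle $M$ on $Y$ of class $\pi^*h/m$. It has $\chi(M)=h^2/(2m)=m'$.

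Let $G=\pi_*M$. Then $\pi^*G=\bigoplus_{g\in\ker\pi}T_g^*M$, where $T_g$ is translation by $g$. So $G$ is $\frac hm$-split and $v(G)=(m,h,m')$.

The group $\{g\in Y: T_g^*M\cong M\}$ has order $\chi(M)^2=m'^2$, which is prime to $m$. It therefore meets $\ker\pi$ trivially, and $\operatorname{End}(G)=\operatorname{Hom}(\pi^*G,M)=\mathbb C$. By (1), $e(G)=2$.

The two choices of $m$ give $A$ and $B$. The bundle $A^\vee\otimes B$ is split for the ample class $\frac hr-\frac h{r+1}$. By (2) and (1),
$$\dim\operatorname{Hom}(A,B)=\chi(A,B)=(r+1)^2+r^2-2r(r+1)=1. \qquad\square$$

**Lemma 2.** *Every nonzero coherent sheaf $G$ on $X$ has $e(G)\ge2$. If $e(G)=2$, then $\chi(G,G)=0$.*

*Proof.* If $G$ has rank $0$, then $c_1(G)$ is effective or zero. So $\chi(G,G)=-c_1(G)^2\le0$, and both claims follow from (1).

If $G$ has rank $\rho>0$, the trace shows that $\mathbb C^2=H^1(\mathcal O_X)\to\operatorname{Ext}^1(G,G)$ is injective. Suppose it is bijective. Since $\Omega_X^1$ is trivial, $H^1(\Omega^1_X)\to\operatorname{Ext}^1(G,G\otimes\Omega_X^1)$ is bijective too. Thus $\operatorname{at}(G)=\operatorname{id}_G\otimes\,\omega$ for some $\omega\in H^1(\Omega^1_X)$. Hence $\operatorname{ch}(G)=\rho\exp(\omega)$, and $\chi(G,G)=2\rho\operatorname{ch}_2(G)-c_1(G)^2=0$. $\square$

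**Lemma 3.** *Let $f:A\to B$ be a map of coherent sheaves on $X$ which spans $\operatorname{Hom}(A,B)$. Let $K$ be its kernel and $Q$ its cokernel. Then*
$$e(K)+e(Q)\le e(A)+e(B).$$

*Proof.* Let $C$ be the complex $[A\to B]$ in degrees $0$ and $1$. We compare both sides with $e(C)=\dim\operatorname{Ext}^1(C,C)$.

The triangle $C\to A\to B\to C[1]$ gives exact sequences
$$\operatorname{End}(A)\to\operatorname{Hom}(A,B)\to\operatorname{Ext}^1(A,C)\to\operatorname{Ext}^1(A,A),$$
$$\operatorname{End}(B)\to\operatorname{Hom}(A,B)\to\operatorname{Hom}(C,B)\to\operatorname{Ext}^1(B,B),$$
$$\operatorname{Hom}(C,B)\to\operatorname{Ext}^1(C,C)\to\operatorname{Ext}^1(C,A).$$
In the first two sequences the first arrow is onto, because it sends the identity to $f$. So $\dim\operatorname{Ext}^1(A,C)\le e(A)$ and $\dim\operatorname{Hom}(C,B)\le e(B)$. Since $\operatorname{Ext}^1(C,A)$ is Serre dual to $\operatorname{Ext}^1(A,C)$, the third sequence gives $e(C)\le e(A)+e(B)$.

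Now consider the triangle $K\to C\to Q[-1]\to K[1]$. Let $W$ be the vector space of morphisms from this triangle to its shift by $1$. These are the compatible triples
$$(\alpha,\xi,\gamma)\in\operatorname{Ext}^1(K,K)\oplus\operatorname{Ext}^1(C,C)\oplus\operatorname{Ext}^1(Q,Q).$$
Any pair $(\alpha,\gamma)$ commutes with the connecting maps, because both composites lie in $\operatorname{Ext}^3(Q,K)=0$. So it extends to an element of $W$, and $e(K)+e(Q)\le\dim W$.

If $(\alpha,0,\gamma)\in W$, then $\alpha$ factors through a map $K\to Q[-1]$, and $\gamma$ factors through a map $K[1]\to Q$. Both vanish, because $\operatorname{Ext}^{-1}(K,Q)=0$. Hence $\dim W\le e(C)$. $\square$

## 4. The resolution

Put $\lambda=y/r$ and $\mu=y/(r+1)$.

**Proposition.** *If (H) holds, there is an exact sequence*
$$0\to E\to F\to\mathcal I_o\to0$$
*in which $E$ is $(-\lambda l)$-split and $F$ is $(-\mu l)$-split.*

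*Proof.* Take $A$ and $B$ from Lemma 1 and a nonzero map $f:A\to B$. Let $K$, $J$ and $Q$ be its kernel, image and cokernel. Since $v(A)-v(B)=(1,0,-1)$, we can write
$$v(Q)=(s,c,q),\qquad v(K)=(s+1,c,q-1).$$
Here $0\le s<r$, because $J$ is nonzero and torsion-free.

The sheaf $K$ is nonzero. It is locally free, being the kernel of a map of vector bundles on a smooth surface. Also $Q\neq0$, for otherwise $K$ would be a line bundle with $c_1=0$ and $\chi=-1$.

*Step 1: counting self-extensions.* By Lemmas 1 and 3, $e(K)+e(Q)\le4$. By Lemma 2, both terms equal $2$, and $\chi(Q,Q)=\chi(K,K)=0$. By (1) this means $c^2=2sq=2(s+1)(q-1)$. Hence
$$q=s+1,\qquad c^2=2s(s+1). \tag{5}$$

*Step 2: bounding $\Delta(c)$.* Composition with $A\twoheadrightarrow J$ and $J\hookrightarrow B$ embeds $\operatorname{End}(J)$ in $\operatorname{Hom}(A,B)=\mathbb C$. So $\chi(J,J)=2-e(J)\le0$, by (1) and Lemma 2.

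On the other hand, $v(J)=v(B)-v(Q)$ and $\chi(B,B)=\chi(Q,Q)=0$, so $\chi(J,J)=-2\chi(B,Q)$. Thus $\chi(B,Q)\ge0$, which is the second inequality in
$$0\le h\cdot c\le r(s+1)+s(r+1).$$
The first holds because $Q$ is a quotient of the semistable bundle $B$, which has positive degree. Using (5), we obtain
$$
\begin{aligned}
y^2\Delta(c)&=(h\cdot c)^2-(h^2)(c^2)\\
&\le\big(r(s+1)+s(r+1)\big)^2-4r(r+1)s(s+1)\\
&=(r-s)^2<r(r+1)=dy^2 .
\end{aligned}
$$
So $\Delta(c)<d$.

*Step 3: using minimality.* By (H), $c=kl$ for an integer $k$. Then (5) reads $dk^2=s(s+1)$, and (4) gives $s=k=0$. Hence $v(Q)=(0,0,1)$ and $v(K)=(1,0,0)$. That is, $Q=\mathcal O_p$ for a point $p$, and $K\in\operatorname{Pic}^0(X)$.

We have found a locally free resolution $0\to K\to A\to B\to\mathcal O_p\to0$. The sheaf $\mathcal Ext^i(\mathcal O_p,\mathcal O_X)$ is $\mathcal O_p$ for $i=2$ and zero otherwise. Dualizing therefore gives an exact sequence
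$$0\to B^\vee\to A^\vee\to K^\vee\otimes\mathcal I_p\to0 .$$
Tensor with $K$ and translate $p$ to $o$. $\square$

## 5. Proof of the Theorem

The roots of the polynomial $u\mapsto(un-l)^2$ are
$$\tau_\pm=\frac{(l\cdot n)\pm\sqrt{\Delta(n)}}{(n^2)} .$$
By the description of the cones, $un-l$ is ample for $u>\tau_+$. Likewise $l-un$ is ample for $u<\tau_-$ and is not nef for $u>\tau_-$.

Since $\lambda=2y_0/(x_0-1)$, we must show that $\beta(X,n)=\lambda\tau_-$. The hypothesis on $n$ says exactly that $\mu\tau_+\le\lambda\tau_-$. Indeed, using $2r+1=x_0$, $l^2=2d$ and $x_0^2-1=4dy_0^2$,
$$\mu\tau_+\le\lambda\tau_-\iff x_0\sqrt{\Delta(n)}\le l\cdot n\iff 2y_0^2(l\cdot n)^2\le x_0^2(n^2).$$

For rational $t=a/b$, the Proposition gives an exact sequence
$$H^1(F\langle t\rangle)\to H^1(\mathcal I_o\langle t\rangle)\to H^2(E\langle t\rangle)\to H^2(F\langle t\rangle).$$
Here $E\langle t\rangle$ is $b^2(tn-\lambda l)$-split and $F\langle t\rangle$ is $b^2(tn-\mu l)$-split.

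*Case $t>\lambda\tau_-$.* Then $t>\mu\tau_+$, so $tn-\mu l$ is ample and $H^1(F\langle t\rangle)=0$ by (2). Also $\lambda l-tn$ is not nef, so $H^2(E\langle t\rangle)=0$ by (3). Hence $H^1(\mathcal I_o\langle t\rangle)=0$.

*Case $t<\lambda\tau_-$.* Suppose that $H^1(\mathcal I_o\langle t\rangle)=0$. The class $\lambda l-tn$ is ample, so $H^2(E\langle t\rangle)\ne0$ by (3). Then $H^2(F\langle t\rangle)\neq0$, and (3) shows that $\mu l-tn$ is nef.

The assumed vanishing also implies that $H^0(N^{ab}\otimes P)$ surjects onto $H^0([b]^*\mathcal O_o)\cong\mathbb C^{b^4}$. As $P$ is general, this forces $t>0$, and then $b^4(tn)^2/2\ge b^4$. Since $tn$ and $\mu l-tn$ are both nef,
$$2\le (tn)^2\le(\mu l)^2=\frac{2r}{r+1}<2 .$$
This is a contradiction, so $H^1(\mathcal I_o\langle t\rangle)\ne0$.

The two cases give $\beta(X,n)=\lambda\tau_-$. For $n=l$ we have $\tau_\pm=1$, so the hypothesis on $n$ holds and $\beta(X,l)=\lambda$. $\blacksquare$

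## 6. An example

Ito's irrational threshold [I, Corollary 1.4] is constructed using the surjectivity of the period map. The weaker hypothesis (H) gives one on an explicit surface.

Let $X=\Gamma\times\Gamma$, where $\Gamma$ is an elliptic curve without complex multiplication. The two fibres and the diagonal form a basis $f_1,f_2,f_3$ of $\operatorname{NS}(X)$, with $f_i^2=0$ and $f_i\cdot f_j=1$ for $i\neq j$. The polarization $l=f_1+f_2+f_3$ has type $(1,3)$, so $(x_0,y_0)=(7,2)$.

Since $l\cdot f_i=2$, the pair $(X,l)$ satisfies neither the divisibility condition nor the hypothesis of [I, §4.3]. But $l\cdot c$ is always even, so $4\mid\Delta(c)$ and (H) holds.

Take $n=5l+f_1-f_2$. Then $l\cdot n=30$, $n^2=148$ and $\Delta(n)=12$. Since $49\cdot148\ge8\cdot30^2$, the Theorem gives
$$\beta(X,n)=\frac23\cdot\frac{30-\sqrt{12}}{148}=\frac{15-\sqrt3}{111}.$$
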